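\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Linear temperature dependence of the spin-wave correction to the conductivity in ferromagnetic films with spin-flip scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the spin-wave mediated Altshuler-Aronov correction to the conductivity of a ferromagnetic film whose impurities relax the electron spin. For spin-conserving disorder this correction is known to have no term linear in temperature. We show that a finite spin relaxation time $\tau_s$ produces one, $\delta\sigma/\sigma_0=\kappa T/4\pi\rho_s$, where $\rho_s$ is the spin stiffness. We obtain $\kappa$ in closed form for arbitrary $\Delta\tau$ and $\Delta\tau_s$, where $\Delta$ is the exchange splitting and $\tau$ the elastic time. The slope is independent of the spin-wave damping and changes sign near $\Delta\tau_s=1$. We also give its dependence on the spin-wave gap and extend it to spin-orbit scattering and to arbitrary spin polarization. With a bulk-like stiffness, the effect is too small to explain the linear term measured in gadolinium films.
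\end{abstract}

\maketitle

Measurements on ultrathin gadolinium films \cite{misra} show a conductivity that rises linearly with temperature between 5 and 30~K, on top of the familiar logarithmic corrections. Ref.~\cite{misra} ascribed this rise to an Altshuler-Aronov (AA) correction \cite{aa} in which electrons exchange spin waves, and estimated it from the diagrams with the most diffusons. Danon, Ricottone and Brouwer \cite{danon} later summed all first-order exchange diagrams, for any product of the exchange splitting $\Delta$ and the elastic time $\tau$. For $\Delta\tau\gg1$, the limit taken in Ref.~\cite{misra}, they found no linear term. Their correction is negative and varies as $T^2$ in a film and as $T^{5/2}$ in the bulk. To our knowledge it is the most complete result available.

Both calculations assume that impurity scattering conserves spin. A uniform rotation of the magnetization can then be absorbed into the electron spin, so that long spin waves decouple from the current. Spin-orbit coupling removes this protection \cite{bahri}, and the resulting spin relaxation is a standard source of Gilbert damping \cite{zhang,kohno}. One may therefore expect it to change the leading power of $T$. Related effects have long been known in bulk metals. Spin-wave scattering at impurities was predicted to give a $T^{3/2}$ resistivity \cite{mills}, and relativistic electron-magnon coupling a small linear one (see the review \cite{irkhin}). We are not aware of a calculation of the spin-wave AA correction that includes spin relaxation.

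We have carried out this calculation for impurities that relax the spin at a rate $1/\tau_s$. We work to first order in the spin-wave propagator and to leading order in $1/\epsilon_F\tau$, and at first we take $\Delta\ll\epsilon_F$. The products $\Delta\tau$ and $\Delta\tau_s$ are arbitrary. The spin waves have the spectrum $\omega_q=\Delta_g+Aq^2$ and Gilbert damping $\alpha$. The stiffness is $\rho_s=sA$, where $s$ is the spin per unit area, and $\hbar=k_B=1$. With
\[
\xi=\Delta\tau_s,\qquad y=\tau/\tau_s ,
\]
the temperature dependent correction to the Drude conductivity $\sigma_0$ of a film is
\begin{gather}
\frac{\delta\sigma}{\sigma_0}=\frac{T}{4\pi\rho_s}\,{\rm Re}\,[\,b_0Y(z_0)]+O(T^2\ln T),\label{main}\\
b_0=\frac{y\,\xi^2}{(1+i\xi)^2}\left[1+\frac{y}{2(1+i\xi y)}\right],\label{b0}\\
Y(z)=2z[\ln z-\psi(z)]-1 .\label{Y}
\end{gather}
Here $z_0=\Delta_g/[2\pi T(\alpha-i)]$ and $\psi$ is the digamma function. Since $Y(0)=1$, for $T\gg\Delta_g$ we have $\delta\sigma/\sigma_0=\kappa T/4\pi\rho_s$ with
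\begin{equation}
\kappa={\rm Re}\,b_0=\frac{y\xi^2\left[(2+y)(1-\xi^2)-2y^2\xi^4\right]}{2(1+\xi^2)^2(1+y^2\xi^2)} .\label{kappa}
\end{equation}
Limiting cases are listed in Table~\ref{tab}.

\begin{table}[b]
\begin{center}
\begin{tabular}{lc}
\hline
Regime & $\kappa$\\ \hline
$1/\tau_s=0$ (Ref.~\cite{danon}) & $0$\\
$\Delta\tau_s\gg1$ & $-y$\\
$\tau\ll\tau_s$ & $y\xi^2(1-\xi^2)/(1+\xi^2)^2$\\
$\Delta\tau_s\ll1$ & $y\xi^2(1+y/2)$\\ \hline
\end{tabular}
\end{center}
\caption{Limits of the slope $\kappa$ in Eq.~(\ref{kappa}).}
\label{tab}
\end{table}

Three features of this result deserve comment. First, even weak spin relaxation makes the leading term linear in $T$. The slope does not depend on $\alpha$. It also has no factor $\ln(T/\Delta_g)$, although the number of thermal spin waves has one.

Second, the bracket in Eq.~(\ref{kappa}) decreases with $\xi$, so $\kappa$ changes sign exactly once, at a point that tends to $\xi=1$ for $y\ll1$. A conductivity that rises with $T$ requires $\xi<1$. Because $\xi^2(1-\xi^2)/(1+\xi^2)^2\le1/8$, and $y\le4/3$ in the model below,
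\begin{equation}
\kappa\le y(2+y)/16\le 5/18 .\label{kmax}
\end{equation}

Third, the dependence on the gap, and hence on an applied field, is fixed. For $\alpha\to0$ one has ${\rm Re}\,Y=(\Delta_g/T)N(\Delta_g)$, where $N$ is the Bose function.

To derive these results, we consider electrons with Fermi velocity $v$ and density of states $\nu$ per spin, moving in $d=2$ or $3$ dimensions on the scale of $\ell=v\tau$. The Hamiltonian is
\begin{equation}
H=\epsilon_{\bf p}+U-\tfrac12\Delta\,{\bf m}\cdot\boldsymbol\sigma,\qquad
U=u({\bf r})+{\bf w}({\bf r})\cdot\boldsymbol\sigma ,
\end{equation}
where the unit vector ${\bf m}({\bf r},t)$ fluctuates about $\hat z$. The potential $u$ and the components of ${\bf w}$ are independent Gaussian white noises of strengths $\bar u^2$ and $\bar w^2$. This gives
\[
1/\tau=2\pi\nu(\bar u^2+3\bar w^2),\qquad 1/\tau_s=8\pi\nu\bar w^2,
\]
and $\sigma_0=2e^2\nu D$ with $D=v^2\tau/d$. The retarded correlator of $m_+$ and $m_-$, where $m_\pm=m_x\pm im_y$, is
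\begin{equation}
\chi(q,\omega)=\frac{2/s}{(1+i\alpha)\omega-\omega_q}.
\end{equation}
Its parameters include the renormalization by the electrons.

We assume that the gap keeps the film uniformly magnetized, and we neglect dipolar fields. The spin waves are two-dimensional if $T\ll\pi^2A/a^2$, where $a$ is the thickness. Hartree terms contain only the static propagator. They belong to the Fermi-liquid amplitudes that fix the usual $\ln T$ term and are not considered further.

Following Ref.~\cite{zna}, we use the quasiclassical Keldysh function $\check g({\bf n})$, with ${\bf n}$ the direction of motion. It obeys $\check g^2=1$ and
\begin{equation}
{\cal D}\check g+\left[-i\epsilon+i\check h+\tfrac12{\cal S}\check g,\ \check g\right]=0 .\label{eil}
\end{equation}
Products are convolutions in time, and ${\cal D}=v{\bf n}\cdot(\nabla+e{\bf E}\partial_\epsilon)$ with ${\bf E}=E\hat x$. The exchange field $\check h$ has its classical part $h_c$ on the diagonal and its quantum part $h_q$ off the diagonal. The impurity operator is
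\[
({\cal S}X)({\bf n})=\langle S_{nn'}X({\bf n}')\rangle_{n'},\quad
S_{nn'}X=2\pi\nu\,\overline{U_{nn'}XU_{n'n}} ,
\]
where angular brackets average over directions. In the present model $S_{nn'}$ multiplies scalars by $1/\tau$ and traceless spin matrices by $r=1/\tau-1/\tau_s$.

We solve the constraint by writing
\begin{equation}
\check g=\begin{pmatrix}g^R&g^K\\ W&g^A\end{pmatrix}
=\begin{pmatrix}1-FW&2F-FWF\\ W&WF-1\end{pmatrix}.
\end{equation}
To zeroth order in $h_q$ for $F$, and to first order for $W$, Eq.~(\ref{eil}) gives
\begin{align}
{\cal D}F-i[\epsilon-h_c,F]+(\tau^{-1}-{\cal S})F&=0,\label{F}\\
{\cal D}W-i[\epsilon-h_c,W]-(\tau^{-1}-{\cal S})W&=-2ih_q .\label{W}
\end{align}
The source in Eq.~(\ref{W}) is local in time, so $W$ is independent of $\epsilon$ and of $E$.

The current is proportional to ${\rm Tr}\langle n_xg^K\rangle$. Here Tr includes the spin trace, the $\epsilon$ integral, and the average over space, time and spin waves. We multiply the $K$ component of Eq.~(\ref{eil}) by $n_x$, apply ${\rm Tr}\langle\cdots\rangle$, and keep the terms linear in $E$.

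The field term integrates to $8evE/d$, because $g^K$ changes by 4 between $\epsilon=\mp\infty$. The other terms decay at large $|\epsilon|$, so the trace is cyclic and the commutator with $\epsilon-h_c$ drops out. The explicit $h_q$ term survives the angular average only at second order in $h_q$, where its mean is zero. Thus
\[
\frac{8evE}{d}+{\rm Tr}\left\langle n_x\left(g^K{\cal S}\varrho-\varrho\,{\cal S}g^K\right)\right\rangle=0 ,
\]
with $\varrho=(g^R-g^A)/2=1-\frac12\{F,W\}$. The unity in $\varrho$ contributes ${\rm Tr}\langle n_xg^K\rangle/\tau$ and yields the Drude current. In the rest we use ${\rm tr}\,XS_{nn'}X'={\rm tr}\,X'S_{n'n}X$ and obtain
\begin{equation}
\frac{\delta\sigma}{\sigma_0}=\frac{d\tau}{8\eta}\,{\rm Tr}\left\langle(n_x-n_x')F({\bf n})\,S_{nn'}\{F,W\}({\bf n}')\right\rangle ,\label{R}
\end{equation}
where $\eta=-eE\ell$. The noise $\langle h_ch_c\rangle$ does not appear, so a current-induced change of the spin-wave distribution (drag) is absent at this order in $\Delta/\epsilon_F$.

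Without spin waves, $F=f({\bf n})\equiv f+\eta n_xf'$ with $f=\tanh(\epsilon/2T)$. If both factors $F$ in Eq.~(\ref{R}) take this value, only the scalar part of $W$ enters, and that part has no source. We therefore need $F$ to first order in $h_c$. Consider the modes $h\sigma^-e^{i{\bf qr}-i\omega t}$ of $h_c$ and $\tilde h\sigma^+e^{-i{\bf qr}+i\omega t}$ of $h_q$. Here $\sigma^\pm=(\sigma_x\pm i\sigma_y)/2$, and the mean of $h\tilde h$ is $i\Delta^2\chi/8$. With $f_\pm=f(\epsilon\pm\omega/2)$, Eqs.~(\ref{F}) and (\ref{W}) give
\begin{align}
\delta F&=ih\sigma^-\left[X(f_+-f_-)+\eta X_1(f_+'-f_-')\right],\nonumber\\
W&=2i\tilde h\sigma^+X .\label{sol}
\end{align}
The functions $X({\bf n})$ and $X_1({\bf n})$ satisfy
\begin{gather}
\hat LX=1,\qquad \hat LX_1=n_x(1+X/\tau),\label{L}\\
\hat L=\tau^{-1}-i\Omega+iv\,{\bf q}\cdot{\bf n}-r\langle\cdots\rangle,\qquad\Omega=\omega-\Delta .\nonumber
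\end{gather}
Only two energy integrals occur:
\begin{align}
\int d\epsilon\,(f_+-f_-)(f_+'+f_-')&=4\Phi(\omega),\nonumber\\
\int d\epsilon\,(f_+'-f_-')(f_++f_-)&=-4\Phi(\omega),\label{ints}
\end{align}
where $\Phi=\partial_\omega[\omega\coth(\omega/2T)]$. We insert Eq.~(\ref{sol}) into Eq.~(\ref{R}) and add the opposite polarization, which gives the complex conjugate. The result is
\begin{equation}
\frac{\delta\sigma}{\sigma_0}=\frac{\tau\Delta^2}{4}\int\frac{d\omega}{2\pi}\,\Phi(\omega)\sum_{\bf q}{\rm Im}\left[\chi(q,\omega)B(q,\Omega)\right],\label{gen}
\end{equation}
with
\begin{align}
\frac Bd={}&\frac{\langle X^2\rangle}{d\tau}+\frac{\langle n_xXX_1\rangle}{\tau}
-r\langle X\rangle\langle n_xX_1+n_x^2X\rangle\nonumber\\
&+r\langle n_xX\rangle\langle n_xX+X_1\rangle .
\end{align}

To solve Eq.~(\ref{L}), we define
\begin{gather*}
Z=(\tau^{-1}-i\Omega+iv\,{\bf q}\cdot{\bf n})^{-1},\qquad \Pi_k=\langle Z^k\rangle,\\
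M_k=\langle({\bf n}\cdot\hat{\bf q})Z^k\rangle,\qquad \Gamma=(1-r\Pi_1)^{-1}.
\end{gather*}
Then $X=\Gamma Z$ and $X_1=Z[n_x(1+X/\tau)+r\langle X_1\rangle]$, where $\langle X_1\rangle=\Gamma\hat q_x(M_1+\Gamma M_2/\tau)$. Averaging over the direction of the field and using $r\Gamma\Pi_1=\Gamma-1$, we find
\begin{align}
B={}&\frac{2\Gamma\Pi_2}{\tau}+\frac{\Gamma^2\Pi_3}{\tau^2}-r\Gamma(1+\Gamma)\Pi_1^2\nonumber\\
&+r\Gamma^2M_1^2+r\Gamma\left(M_1+\Gamma M_2/\tau\right)^2 .\label{B}
\end{align}
For a film with $d=3$ the average should run over in-plane directions only, which makes no difference at $q=0$.

Equation~(\ref{B}) holds for all $q\ell$, $\Omega\tau$ and $y$, and it passes two checks at $1/\tau_s=0$. For $d=3$, $-B/\tau$ agrees term by term with the curly bracket in Eq.~(19) of Ref.~\cite{danon}. In the diffusive limit, $B=-4Dq^2/[d\tau(Dq^2-i\Omega)^3]$. Replacing $\Delta^2\chi/4$ by a scalar interaction and $\Omega$ by $\omega$ then turns Eq.~(\ref{gen}) into the AA formula \cite{aa}, including its prefactor.

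The new term comes from $q=0$. There $M_k=0$, $\Pi_k=Q^k$ and $\Gamma=P/Q$, with $Q=(1/\tau-i\Omega)^{-1}$ and $P=(1/\tau_s-i\Omega)^{-1}$. Since $1/P=1/Q-r$,
\begin{equation}
B(0,\Omega)=\frac{P^2}{\tau_s}\left(2+\frac Q{\tau_s}\right).\label{B0}
\end{equation}
This vanishes at every frequency when spin is conserved, which is why Ref.~\cite{danon} finds no linear term.

We now perform the integrals in Eq.~(\ref{gen}). Subtracting the $T=0$ value replaces $\Phi$ by $\Phi_T=\partial_\omega[2|\omega|N(|\omega|)]$, which confines $\omega$ to $|\omega|\lesssim T$. For $\Delta\ne0$ and real $q$ we have $|r\Pi_1|<1$ near $\omega=0$. Hence $B$ is analytic in $q^2$ and $\omega$ there, and it falls off as $q^{-2}$ at large $q$. For $T\ll\Delta,1/\tau$ we may therefore set $\omega=0$ in $B$, with an error $O(T^2\ln T)$. We define $b(q)=\frac12\tau\Delta^2B(q,-\Delta)$. By Eq.~(\ref{B0}), $b(0)$ is the constant $b_0$ of Eq.~(\ref{b0}).

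With $\zeta_q=\omega_q/(\alpha-i)$, the propagator is a total derivative,
\[
\chi=-(2/\rho_s)\,\partial_{q^2}\ln(\zeta_q-i\omega),
\]
so we can integrate by parts in $q^2$. A second integration by parts, in $\omega$, and Binet's formula for $\psi$ give
\begin{align}
\int d\omega\,\Phi_T\ln(\zeta-i\omega)&=4i\zeta\int_0^\infty\frac{\omega N(\omega)\,d\omega}{\omega^2+\zeta^2}\nonumber\\
&=2\pi iT\,Y(\zeta/2\pi T).
\end{align}
Setting $z_q=\zeta_q/2\pi T$, we arrive at
\begin{equation}
\frac{\delta\sigma}{\sigma_0}=\frac{T}{4\pi\rho_s}{\rm Re}\left[b_0Y(z_0)+\int_0^\infty\! dq^2\,Y(z_q)\frac{\partial b}{\partial q^2}\right].\label{full}
\end{equation}
The standard integral representation of $\ln z-\psi(z)$ gives
\[
Y(z)=2\int_0^\infty dk\left[\frac1{k^2}-\frac1{4\sinh^2(k/2)}\right]e^{-zk}.
\]
The weight is positive and integrates to one, so $|Y|\le1$ for ${\rm Re}\,z\ge0$. At large $|z|$, $Y\simeq1/6z$. Since $\partial b/\partial q^2$ is bounded and integrable, the integral in Eq.~(\ref{full}) is $O(T\ln T)$. This establishes Eq.~(\ref{main}).

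The linear law holds as long as $b(q)\simeq b_0$ for $Aq^2\lesssim T$. For $\Delta\tau\gg1$ this requires $T\ll yA\Delta^2/v^2$. For $\Delta\tau,y\ll1$ and $d=2$, Eq.~(\ref{B}) reduces to
\[
b=\Delta^2{\cal P}^2(y-Dq^2{\cal P}),\qquad {\cal P}=(Dq^2+1/\tau_s+i\Delta)^{-1},
\]
and the condition is $T\ll y(A/D)|1/\tau_s+i\Delta|$. In this dirty limit we can also bound the correction outside the linear regime. With $p=Dq^2$ we have $|\partial_p(p{\cal P}^3)|\le2(p^2+\Delta^2)^{-3/2}$, whose integral over $p$ is $2/\Delta^2$. To leading order in $y$ and $\Delta\tau$, Eq.~(\ref{full}) then gives
\begin{equation}
|\delta\sigma|/\sigma_0\le T/2\pi\rho_s\qquad(T\ll\Delta).\label{bound}
\end{equation}

In the bulk, for $\alpha,\Delta_g\to0$, the leading nonanalytic part of $\sum_{\bf q}\chi b$ is $b_0[-(\omega+i0)/A]^{1/2}/2\pi\rho_s$. With $s$ now per unit volume, Eq.~(\ref{gen}) yields
\begin{equation}
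\frac{\delta\sigma}{\sigma_0}=\frac{{\rm Re}\,b_0+{\rm Im}\,b_0}{2}\,\frac{\zeta(3/2)}{s}\left(\frac{T}{4\pi A}\right)^{3/2},
\end{equation}
where $\zeta(3/2)$ is the Riemann zeta value. At low $T$ this dominates the $T^{5/2}$ term of Ref.~\cite{danon}.

The linear law is not special to a random field ${\bf w}$. Consider spin-orbit scattering in $d=3$, with $U_{nn'}=u(1+i\boldsymbol\beta\cdot\boldsymbol\sigma)$ and $\boldsymbol\beta=\lambda\,{\bf n}\times{\bf n}'$, to order $\lambda^2$ at fixed $\xi$. Equation~(\ref{R}) still holds. We write $S_{nn'}=S^0_{nn'}-\gamma_{nn'}$, where $S^0_{nn'}=S_{nn'}1$ is a number. The operator $\gamma$ annihilates scalars and acts on spin vectors as
\[
\gamma\,{\bf X}=(2/\tau)\left[\boldsymbol\beta\times{\bf X}+\beta^2{\bf X}-\boldsymbol\beta(\boldsymbol\beta\cdot{\bf X})\right].
\]
Its angular average is $1/\tau_s=8\lambda^2/9\tau$. At $q=0$, $X$ and $W$ are isotropic up to relative order $\lambda^2$.

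The $S^0$ part of Eq.~(\ref{R}) is proportional to
\[
{\rm Tr}\langle(n_x-n_x')S^0_{nn'}W({\bf n}')\{F({\bf n}),F({\bf n}')\}\rangle .
\]
For isotropic $W$ it vanishes by antisymmetry in ${\bf n},{\bf n}'$. With the anisotropic part of $W$ we may use the zeroth-order form $\delta F\propto f_+({\bf n})-f_-({\bf n})$. The energy integral is then $\int d\epsilon\,[f_+({\bf n})f_+({\bf n}')-f_-({\bf n})f_-({\bf n}')]=0$.

In the $\gamma$ part, Eq.~(\ref{F}) gives $X_1\sigma^-\to P(n_x+\hat QV)\sigma^-$. Here $\hat Q$ equals $Q$ on transverse spin components and $\tau$ on the longitudinal one. To leading order $V=\langle(n_x-n_x')\gamma\rangle_{n'}$ acts as $V{\bf X}=-(2\lambda/3\tau)\,{\bf c}\times{\bf X}$, with ${\bf c}={\bf n}\times\hat x$. Using Eq.~(\ref{ints}),
\[
B(0,\Omega)=dP^2\,{\rm tr}\left\langle(n_x-n_x')^2\sigma^+\gamma\sigma^-+(V\sigma^+)\hat Q(V\sigma^-)\right\rangle .
\]
The required averages are
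\begin{gather*}
\langle(n_x-n_x')^2\gamma_{ij}\rangle=(3\delta_{ij}+\hat x_i\hat x_j)/5\tau_s,\\
\langle c_ic_j\rangle=(\delta_{ij}-\hat x_i\hat x_j)/3 .
\end{gather*}
Let $\theta$ be the angle between the current and the magnetization. The first term in the trace is $(3+\frac12\sin^2\theta)/5\tau_s$, and the second is $[1-\frac12\sin^2\theta+(Q/\tau)\sin^2\theta]/6\tau_s$. Hence Eq.~(\ref{main}) holds with
\begin{equation}
b_0=\frac{y\xi^2}{(1+i\xi)^2}\left[\frac{23}{20}+\sin^2\theta\left(\frac1{40}+\frac{1}{4(1+i\Delta\tau)}\right)\right].
\end{equation}
The slope again changes sign at $\xi=1$, and it now depends on $\theta$. At higher order in $\Delta/\epsilon_F$ this model also has an anisotropic magnetoresistance, whose thermal average we have not included.

Returning to the random-field model, we can remove the restriction $\Delta\ll\epsilon_F$ when $\Delta\tau\gg1$. The argument also checks Eq.~(\ref{kappa}) independently. In the frame that rotates with ${\bf m}$, spin waves enter in two ways. Derivatives of ${\bf m}$ give higher powers of $q$ and $\omega$, and hence of $T$. The rotated impurity field gives spin-conserving and spin-flip amplitudes
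\begin{gather*}
\pm\left(w_z+{\bf w}_\perp\cdot{\bf m}_\perp-\tfrac12w_zm_\perp^2\right),\\
w_+-w_zm_+-\tfrac12m_+\,{\bf w}_\perp\cdot{\bf m}_\perp .
\end{gather*}
Correlations between elastic and one-magnon amplitudes produce only interband coherences, which are small as $1/\Delta\tau$. The golden rule therefore applies.

In each of the four spin channels, thermal fluctuations reduce the squared elastic amplitude by $(2\bar w^2/s)\sum_{\bf q}N(\omega_q)$. One-magnon processes, weighted with the Fermi factors of the linearized Boltzmann equation, add $(2\bar w^2/s)\sum_{\bf q}(\omega_q/T)N(1+N)$. The same competition is familiar for phonons \cite{taylor}. Here the logarithms cancel, and the net change is
\[
\Lambda=-\frac{2\bar w^2}{s}\sum_{\bf q}\frac{\partial(\omega_qN)}{\partial\omega_q}=\frac{\bar w^2\Delta_gN(\Delta_g)}{2\pi\rho_s}.
\]
Let the two bands have densities of states $\nu_\sigma$ and mean free paths $\ell_\sigma$. First-order perturbation theory in the collision operator gives
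\[
\delta\sigma=-\pi e^2\Lambda\sum_{\sigma\sigma'}\nu_\sigma\nu_{\sigma'}\left\langle(\ell_\sigma n_x-\ell_{\sigma'}n_x')^2\right\rangle .
\]
The same one-magnon processes damp the spin waves at the rate $2\alpha_e\omega_q$, with $\alpha_es=\pi\bar w^2(\nu_\uparrow+\nu_\downarrow)^2$ (compare Ref.~\cite{kohno}). For $T\gg\Delta_g$ the sheet conductance therefore changes by
\begin{equation}
\delta\sigma=-\frac{e^2}{\pi d}\,\alpha_e\,\frac{\overline{\ell^2}\,T}{A},\qquad
\overline{\ell^2}=\frac{\sum_\sigma\nu_\sigma\ell_\sigma^2}{\sum_\sigma\nu_\sigma}.\label{gilbert}
\end{equation}
This holds at any polarization, including half metals. For equal bands it gives $\kappa=-y$, as in Table~\ref{tab}. It expresses the slope through the mean free path, the spin-wave dispersion and the impurity part of the Gilbert damping, all of which can be measured separately.

We finally compare with the gadolinium films. The values $\Delta=0.7$~eV, $\epsilon_F=3.4$~eV and $\epsilon_F\tau\sim10$ adopted in Ref.~\cite{misra} give $\Delta\tau\approx2$. Since $y\le4/3$, this implies $\xi>1$ and $\kappa<0$ for every spin relaxation rate, opposite to the observed sign.

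Dirtier films with $\Delta\tau_s<1$ can have the observed sign, but the magnitude remains a problem. In the thickest film the linear term is $0.97/188$ of the conductivity at 5~K. Equation~(\ref{kmax}) then requires $\rho_s\lesssim20$~K, and Eq.~(\ref{bound}) requires $\rho_s\lesssim150$~K. A bulk-like stiffness is of order $T_Ca/a_0\sim10^4$~K, for $T_C=293$~K, $a=135$~\AA{} and an atomic spacing $a_0=3.6$~\AA. First-order exchange of two-dimensional spin waves thus does not account for the data unless the stiffness is drastically reduced. More resistive Gd films are close to a metal-insulator transition \cite{misra2}, where our expansion in $1/\epsilon_F\tau$ does not apply. We leave the origin of the measured term open.

In conclusion, we have obtained the spin-wave mediated AA correction in the presence of spin relaxation. The known $T^2$ law for films rests on spin conservation. Once that is broken, the leading term is linear in $T$ in a film and varies as $T^{3/2}$ in the bulk. The slope is positive only when spin relaxation is faster than precession in the exchange field. In the opposite regime it is negative, and for $\Delta\tau\gg1$ it is fixed by the impurity part of the Gilbert damping. Soft, strongly damped films are the natural place to look for this term, and its suppression by a magnetic field, given by $Y(z_0)$, would identify it.

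\end{document}
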